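\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\g}{\gamma}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\begin{document}

\title{Compact groups in which word values have small right Engel sinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khukhro and Shumyatsky proved that a compact group is virtually locally nilpotent if all values of a lower central word have finite right Engel sinks. We show that this holds for a group word $w$ if and only if all finite groups satisfying the law $w=1$ are nilpotent. For such words it suffices that the sinks have cardinality less than $2^{\aleph_0}$, and we describe exactly the compact groups that occur. If the sinks have at most $m$ elements, then there is an open normal locally nilpotent subgroup of index at most $m^c$, where $c$ is an absolute constant.
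\end{abstract}

\maketitle

\section{Introduction}

Commutators are left-normed, and $[g,{}_nx]$ stands for $[g,x,\dots,x]$ with $n$ copies of $x$. We put $\g_k=[x_1,\dots,x_k]$. For a group word $w$, the subgroup generated by the $w$-values in a group $G$ is denoted by $w(G)$. Compact groups are assumed to be Hausdorff.

A subset $R$ of a group $G$ is a \emph{right Engel sink} of $g\in G$ if, for each $x\in G$, all but finitely many terms of the sequence $[g,{}_nx]$ lie in $R$. When $\{1\}$ is such a sink, $g$ is a \emph{right Engel element}.

Engel groups are locally nilpotent if they are profinite (Wilson and Zelmanov \cite{WZ}) or, more generally, compact (Medvedev \cite{Med}). Khukhro and Shumyatsky showed that a compact group is finite-by-(locally nilpotent) if all its elements have finite \cite{KS19}, or even countable \cite{KS21}, right Engel sinks. In \cite{KS24} they restricted the hypothesis to commutators: if all $\g_k$-values in a compact group have finite right Engel sinks, then the group has an open normal locally nilpotent subgroup, whose index is bounded by a function of $m$ when the sinks have at most $m$ elements. Their recent paper \cite{KS26} bounds the order of a finite group $G=[G,g]$ in terms of a sink of the single element $g$.

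Here we determine all words for which the theorem of \cite{KS24} is valid, allow sinks of any cardinality below the continuum, strengthen the conclusion to a necessary and sufficient condition, and make the bound polynomial.

We say that a word $w$ \emph{implies nilpotency} if every finite group satisfying the law $w=1$ is nilpotent. Examples are the words $\g_k$, the Engel words $[x,{}_ny]$, and the words $x^q$ and $[x^q,{}_ny]$ for a prime power $q$. As usual, $F(G)$ denotes the Fitting subgroup.

\begin{theorem}\label{t-finite}
There is an absolute constant $c$ with the following property. If a word $w$ implies nilpotency and each $w$-value in a finite group $G$ has a right Engel sink with at most $m$ elements, then $|G:F(G)|\leq m^c$. If $G$ is soluble, then $|G:F(G)|\leq m^{13/2}$.
\end{theorem}

Polynomial growth is the correct one for every $w$. Indeed, let $n$ be a power of $2$, let $P$ be a Sylow $2$-subgroup of the symmetric group of degree $n$, and let the $2$-group $Q=\Gamma L_1(9)\wr P$ act on $V=\F_9^{\,n}$. In $G=V\rtimes Q$ the subgroup $V$ of order $9^n$ is a right Engel sink of every element, while $|G:F(G)|=32^n/2$. Thus $c\geq\log 32/\log 9>1.57$. We do not determine the least possible $c$.

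\begin{theorem}\label{t-words}
For a group word $w$ the following are equivalent.
\begin{itemize}
\item[\rm (a)] The word $w$ implies nilpotency.
\item[\rm (b)] Every compact group in which all $w$-values have finite right Engel sinks has an open normal locally nilpotent subgroup.
\item[\rm (c)] Every compact group in which all $w$-values have right Engel sinks of cardinality less than $2^{\aleph_0}$ has an open normal locally nilpotent subgroup.
\end{itemize}
\end{theorem}

The cardinality restriction cannot be weakened, since a metrizable compact group has at most $2^{\aleph_0}$ elements. Theorem~\ref{t-words} is deduced from the following description.

\begin{theorem}\label{t-structure}
Let $w$ be a word implying nilpotency. For a compact group $G$ the following are equivalent.
\begin{itemize}
\item[\rm (a)] Each $w$-value has a right Engel sink of cardinality less than $2^{\aleph_0}$.
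\item[\rm (b)] Each $w$-value has a countable right Engel sink.
\item[\rm (c)] There is a closed normal subgroup $A$ such that $G/A$ is locally nilpotent, $C_G(A)$ is open, and $[A,w(G)]$ is finite.
\end{itemize}
Moreover, all $w$-values have finite right Engel sinks if and only if {\rm (c)} holds with $A$ of finite exponent, and then they have sinks of bounded cardinality.
\end{theorem}

For $w=x$, condition (c) says that $G$ is finite-by-(locally nilpotent), and we recover the theorems of \cite{KS19,KS21}. In that case countable sinks can always be replaced by finite ones. This fails for $\g_k$ with $k\geq2$: the orthogonal group $O(2)$ satisfies (c) with $A=SO(2)$, but a rotation of infinite order is a $\g_k$-value with no finite right Engel sink.

\begin{corollary}\label{c-bound}
If a word $w$ implies nilpotency and each $w$-value in a compact group $G$ has a right Engel sink with at most $m$ elements, then $G$ has an open normal locally nilpotent subgroup of index at most $m^c$, with $c$ as in Theorem~\ref{t-finite}.
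\end{corollary}

Theorem~\ref{t-finite} is proved in \S\,\ref{s-finite}, using the classification of finite simple groups. It is not needed for Theorems~\ref{t-words} and~\ref{t-structure}, which occupy \S\S\,\ref{s-soluble}--\ref{s-compact}.

\section{Preliminaries}

Subgroups, including $\langle X\rangle$, $[A,B]$ and $w(G)$, are abstract unless they are said to be closed or open. The identity component of a compact group $G$ is $G_0$. For profinite $G$, the largest normal pronilpotent subgroup is $F(G)$, and $F_2(G)/F(G)=F(G/F(G))$.

\subsection*{\bf Words implying nilpotency.} We need four known results.

\begin{theorem}\label{t-known}\leavevmode
\begin{itemize}
\item[\rm (a)] {\rm (Baer \cite[12.3.7]{Rob})} In a group with the maximal condition on subgroups, the right Engel elements form the hypercentre, which is a finite term of the upper central series.
\item[\rm (b)] {\rm (Robinson \cite[15.5.3]{Rob})} A finitely generated soluble group is nilpotent if all its finite quotients are.
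\item[\rm (c)] {\rm (P.~Hall \cite[5.2.10]{Rob})} If $N$ is normal in $G$ and both $N$ and $G/N'$ are nilpotent, then $G$ is nilpotent, of class bounded in terms of their classes.
\item[\rm (d)] {\rm (Burns and Medvedev \cite{BM})} If all finitely generated metabelian groups satisfying a given law are virtually nilpotent, then so are all finitely generated residually finite groups satisfying it.
\end{itemize}
\end{theorem}

\emph{From now on $w$ is a word implying nilpotency}, except in the proof of Theorem~\ref{t-words}.

\begin{lemma}\label{l-words}
{\rm (a)} If $y,t$ are new variables, then $[w,{}_ny]$ and $[w,{}_ny,t]$ imply nilpotency.

{\rm (b)} A finitely generated group satisfying the law $w=1$ is nilpotent if it is soluble or residually finite.
\end{lemma}

\begin{proof}
In a finite group $G$ satisfying $[w,{}_ny]=1$, the subgroup $w(G)$ is hypercentral by Baer's theorem, and $G/w(G)$ is nilpotent. This gives (a). The soluble case of (b) follows from Robinson's theorem. Hence in the residually finite case the group is virtually nilpotent by Theorem~\ref{t-known}(d). It is then soluble, because its finite quotients are nilpotent.
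\end{proof}

We shall use the identities $[ab,x]=[a,x]^b[b,x]$ and $[a,xy]=[a,y][a,x]^y$. They show that if $v$ belongs to an abelian normal subgroup, then
\begin{equation}\label{e-gv}
[g,{}_n\,gv]=[v,{}_ng]^{-1}\qquad\text{for all }n\geq1.
\end{equation}

\subsection*{\bf Right Engel sinks.} An element of a compact group is called \emph{small} if it has a right Engel sink of cardinality less than $2^{\aleph_0}$. A \emph{$w$-small group} is a compact group in which all $w$-values are small. Closed subgroups and continuous quotients of $w$-small groups are $w$-small. Likewise, the property that the $w$-values have finite sinks, or sinks with at most $m$ elements, passes to all abstract sections.

For countable sinks the next lemma is the Baire category argument of \cite{KS21}. The tree construction that replaces it is of the kind used by Detomi, Klopsch and Shumyatsky \cite{DKS}.

\begin{lemma}\label{l-const}
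Let $g$ be a small element of a compact group $G$, and $X$ a non-empty closed or open subset of $G$. Then there are $n\geq1$ and a non-empty relatively open subset $Y\subseteq X$ such that $[g,{}_ny]$ takes the same value $s$ for all $y\in Y$, and $s$ commutes with $y_1y_2^{-1}$ for all $y_1,y_2\in Y$.
\end{lemma}

\begin{proof}
Put $f_n(y)=([g,{}_ny],[g,{}_{n+1}y])$. It suffices to find $n$ and $Y$ with $f_n$ constant on $Y$, since then $s^y=s[s,y]$ is constant on $Y$. Suppose that there are none. Then, for any $n$, any two non-empty open subsets of $X$ can be shrunk to non-empty open subsets with disjoint images under $f_n$. So we can construct non-empty open sets $Y_\sigma\subseteq X$, indexed by finite binary words, such that $Y_\sigma$ contains the closures of $Y_{\sigma0}$ and $Y_{\sigma1}$, and $f_n(Y_\sigma)\cap f_n(Y_\tau)=\varnothing$ whenever $\sigma\ne\tau$ have the same length $l\geq n$.

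By compactness, for each infinite binary word $\alpha$ there is $y_\alpha$ lying in $Y_\sigma$ for all initial segments $\sigma$ of $\alpha$. If $\alpha\neq\beta$, then $f_n(y_\alpha)\ne f_n(y_\beta)$ for all $n$. Let $R$ be a sink of $g$, and choose $n(\alpha)$ with $f_{n(\alpha)}(y_\alpha)\in R\times R$. The map $\alpha\mapsto(n(\alpha),f_{n(\alpha)}(y_\alpha))$ is an injection into $\N\times R\times R$. Hence $|R|\geq2^{\aleph_0}$, a contradiction.
\end{proof}

If $X$ is open, then $C_G(s)$ is open, so that $s\in C_G(U)$ for some open normal subgroup $U$. Note that a relation $[g,{}_ny]\in C_G(U)$ persists when $n$ is increased or $U$ is replaced by a smaller open normal subgroup.

\begin{lemma}\label{l-basic}
Let $G$ be a $w$-small group.
\begin{itemize}
\item[\rm (a)] For each open normal subgroup $U$ there is an open normal subgroup $U_1\leq U$ such that $G/UC_G(U_1)$ is nilpotent.
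\item[\rm (b)] If $V$ is a closed abelian normal subgroup and $g$ is a $w$-value, then $[V,{}_ng]$ is finite for some $n$.
\item[\rm (c)] The subgroup $G_0$ is abelian and is centralized by $w(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Lift each $w$-value of $G/U$ to a $w$-value $g$ of $G$. By Lemma~\ref{l-const}, each coset of $U$ contains some $y$ with $[g,{}_ny]\in C_G(U_1)$. As there are finitely many cases, $n$ and $U_1$ can be chosen uniformly. Then $G/UC_G(U_1)$ is a finite group satisfying $[w,{}_ny]=1$.

(b) By \eqref{e-gv} and Lemma~\ref{l-const} with $X=gV$, some endomorphism $v\mapsto[v,{}_ng]$ of $V$ has open kernel.

(c) If $G_0$ is not abelian, it maps onto a non-abelian simple connected compact Lie group $L$ \cite[Theorem~9.24]{HM}. By Tits' theorem \cite{Tits}, $L$ contains elements $a_1,\dots,a_d,b$ freely generating a free group, where $d$ is the number of variables in $w$. Let $g=w(a_1,\dots,a_d)$. For some $n$ the real analytic map $y\mapsto[g,{}_ny]$ is constant on a non-empty open subset of $L$, hence on $L$. Thus $[g,{}_nb]=[g,{}_n1]=1$, which is impossible because $[w,{}_ny]$ is a non-trivial word.

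Now let $g$ be any $w$-value in $G$. For some $n$ the group $[G_0,{}_ng]$ is finite and connected, hence trivial. So $g$ acts unipotently on the dual of $G_0$, a torsion-free discrete group on which $G$ has finite orbits. Each orbit spans a lattice on which $g$ is unipotent of finite order, and so $g$ acts trivially.
\end{proof}

By a \emph{box} in $G^r$ we mean a product of $r$ cosets of an open normal subgroup.

\begin{lemma}\label{l-box}
Let $G$ be a $w$-small group.
\begin{itemize}
\item[\rm (a)] If finitely many words take values in a closed normal subgroup $N$ on a non-empty open subset $\Omega$ of a box $B\subseteq G^r$, then they do so on a box contained in $B$.
\item[\rm (b)] Let $G$ be metrizable, let $u_1,\dots,u_l$ be $w$-values in the free group on $x_1,\dots,x_r$, and let $B\subseteq G^{r+1}$ be a box. Then there are $n\geq1$, an open normal subgroup $U$, and a product of cosets of $U$ contained in $B$ on which
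$[u_i(x_1,\dots,x_r),{}_ny]\in C_G(U)$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $v$ be one of the words, and $\mathbf a\in\Omega$. Since $G_0$ is abelian, the map $\mathbf t\mapsto v(\mathbf a)^{-1}v(\mathbf a\mathbf t)$ is a continuous homomorphism $G_0^r\to G_0$. The inverse image of $N$ is an open subgroup, hence all of $G_0^r$. So the words take values in $N$ on the open set $\Omega G_0^r\subseteq B$, which contains a box because $G/G_0$ is profinite.

(b) It suffices to treat one word $u$ at a time. Write $B=B_1\times B_2$ with $B_2\subseteq G$. Consider triples $(n,U,Y)$, where $U$ is an open normal subgroup and $Y\neq\varnothing$ belongs to a countable base of the topology of $B_2$. These countably many triples define closed sets
\[
\{\mathbf x\in B_1\mid [u(\mathbf x),{}_ny]\in C_G(U)\text{ for all }y\in Y\},
\]
which cover $B_1$ by Lemma~\ref{l-const}. By the Baire category theorem one of them has non-empty interior. Now apply (a), and shrink $U$ if necessary.
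\end{proof}

\section{Finite groups}\label{s-finite}

Throughout this section $G$ is a finite group in which each $w$-value has a right Engel sink with at most $m$ elements. The choice of the modules $V_i$ in the first lemma follows \cite{KS24}.

\begin{lemma}\label{l-sol}
We have $|F_2(G):F(G)|\leq m^2$. If $G$ is soluble, then $|G:F(G)|\leq m^{13/2}$.
\end{lemma}

\begin{proof}
A soluble group acting faithfully and completely reducibly on a finite module $V$ has order at most $|V|^{9/4}$ by the theorem of P\'alfy \cite{Pal} and Wolf \cite{Wolf}. Therefore $|H|\leq|F(H)|^{13/4}$ for every finite soluble group $H$, and the second assertion follows from the first.

For the first we may assume that $G=F_2(G)$ is not nilpotent and has trivial Frattini subgroup. By Gasch\"utz's theorems \cite[\S\,III.4]{Hup}, $G=F(G)\rtimes Q$, where $Q$ is nilpotent and $F(G)$ is a faithful completely reducible $Q$-module. Choose as few irreducible summands $V_1,\dots,V_s$ as possible with faithful sum. Since $Q$ is nilpotent, $Q/C_Q(V_i)$ has order coprime to $|V_i|$. Hence $V_i$ contains two vectors whose stabilizers intersect in $C_Q(V_i)$, by the theorem of Dolfi \cite{Dol} and Vdovin \cite{Vdo} on coprime soluble linear groups. Adding these vectors, we see that the same holds for any sum of the $V_i$.

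By minimality, $\bigcap_{j\ne i}C_Q(V_j)$ contains a non-trivial element $b_i\in Z(Q)$. The subgroups $E_i=V_i\langle b_i\rangle$ commute with each other. Each non-trivial power of $b_i$ acts on $V_i$ as a scalar different from $1$ over the field $\operatorname{End}_Q(V_i)$. So $E_i$ is not nilpotent and has a non-trivial $w$-value. Let $I$ be the set of those $i$ for which $E_i$ has a $w$-value $h_i\notin V_i$, and let $J$ be the set of the other indices. For $j\in J$, every element of $V_j$ is a $w$-value of $E_j$, because the general linear group of $V_j$ over that field acts on $E_j$ by automorphisms and is transitive on non-zero vectors.

Let $V_I$ and $V_J$ be the corresponding sums of the $V_i$, and put $Q_1=C_Q(V_I)$. Then $|Q:Q_1|\leq|V_I|^2$, and some $v\in V_J$ has a $Q_1$-orbit of length at least $|Q_1|^{1/2}$. Put $h=\prod_{i\in I}h_i$. The element $vh$ is a $w$-value, being a product of $w$-values of the commuting subgroups $E_i$. Since $V_JQ_1$ commutes with $\prod_{i\in I}E_i$, equation \eqref{e-gv} gives
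\[
[vh,{}_n\,qhu]=[v,{}_nq]\,[u,{}_nh]^{-1}\qquad\text{for }q\in Q_1,\ u\in V_I.
\]
The map $u\mapsto[u,h]$ is a bijection of $V_I$. Also $[v,{}_nq]=[v,q]$ for arbitrarily large $n$, as $q$ acts semisimply on each $V_j$. So every sink of $vh$ contains the cosets $[v,q]V_I$ for all $q\in Q_1$. It follows that $m\geq|Q_1|^{1/2}|V_I|\geq|Q|^{1/2}$.
\end{proof}

The next lemma counts pairs of consecutive commutators, a device also used in \cite[\S\,3]{KS26}.

\begin{lemma}\label{l-lift}
Suppose that $B/K$ is a section of $G$ isomorphic to $A_4$. Then there is $z\in B$ such that $zK$ is an involution and $|K:C_K(z)|\leq m^2$.
\end{lemma}

\begin{proof}
Choose a $w$-value $g$ of $B$ outside $K$. As $Z(A_4)=1$, its image is not right Engel, so there is $x\in B$ such that $[g,{}_nx]K$ is an involution for every $n\geq1$. Fix a large $n$. When $y$ runs over $xK$, the pair $([g,{}_ny],[g,{}_{n+1}y])$ takes at most $m^2$ values. So at least $|K|/m^2$ elements $y$ give the same pair $(z,[z,y])$, and these elements lie in one coset of $C_K(z)$.
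\end{proof}

\begin{lemma}\label{l-semi}
There is an absolute constant $c_1$ such that every section of $G$ that is a direct product of non-abelian simple groups has order at most $m^{c_1}$.
\end{lemma}

\begin{proof}
We claim that, for some absolute constant $\varepsilon>0$, every non-abelian finite simple group $S$ has either a section $K\wr A_4$ (with $A_4$ acting on four points) such that $|K|\geq|S|^\varepsilon$, or a soluble section $M$ such that $|M:F(M)|\geq|S|^\varepsilon$.

For $S=A_n$ with $n$ large, take $K=A_{\lfloor n/4\rfloor}$. A classical group of large dimension $d$ over $\F_q$ has order at most $q^{d^2}$ and involves $PSL_r(q)$ for some $r\geq d/3$. The latter contains $SL_{r-1}(q)$, so we can take $K=SL_{\lfloor(r-1)/4\rfloor}(q)$. The other groups of Lie type over $\F_q$ have bounded rank, so their order is at most a fixed power of $q$. They involve $PSL_2(q)$ or $Sz(q)$, and for $q\geq4$ a Borel subgroup $M$ of that section has $|M:F(M)|\geq(q-1)/2$. Only finitely many simple groups remain, and for them we take $M$ to be a minimal non-nilpotent subgroup. The claim follows.

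Thus a section $S_1\times\dots\times S_r$ of $G$ involves groups $K\wr A_4$ and $M$, where $K$ and $M$ are direct products of the groups just found, such that $M$ is soluble and $|K|\cdot|M:F(M)|\geq(\prod|S_i|)^\varepsilon$. An element of $K\wr A_4$ that induces a double transposition centralizes at most $|K|^2$ elements of the base group $K^4$. So $|K|\leq m$ by Lemma~\ref{l-lift}, while $|M:F(M)|\leq m^{13/2}$ by Lemma~\ref{l-sol}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-finite}]
By Lemma~\ref{l-sol} we may assume that the soluble radical of $G$ is trivial, and we must bound $|G|$. Put $\sigma=m^{c_1}$. Recall that $|\Aut S|\leq|S|^2$ for every finite simple group $S$, since $S$ is $2$-generated.

If the socle has $r$ simple factors, then $60^r\leq\sigma$, and the kernel of the action on these factors has order at most $\sigma^2$. Soluble permutation groups of degree $r$ have order at most $3^r$ \cite{Dix}. Hence soluble subgroups of $G$ have order at most $\sigma^3$. Every finite group has a soluble subgroup whose order is at least the product of the orders of the abelian composition factors. (Argue by induction, factoring out a minimal normal subgroup if it is abelian, and otherwise passing to the normalizer of one of its non-trivial Sylow subgroups, which supplements it.)

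Fix a chief series of $G$, and let $\X$ be the set of simple direct factors of its non-abelian terms $G_i/G_{i+1}$. The group $G$ permutes $\X$. For $\mathcal Y\subseteq\X$ put $\|\mathcal Y\|=\prod_{S\in\mathcal Y}|S|$. By the above, applied also to a Sylow $2$-subgroup,
\begin{equation}\label{e-X}
|G|\leq\sigma^3\|\X\|\qquad\text{and}\qquad 4^{|\X|}\leq\sigma^3.
\end{equation}
Let $o(H)$ be the number of orbits of a subgroup $H$ on $\X$. Choose $H$ minimal among the subnormal subgroups with $|G:H|\leq16^{o(H)}$; the group $G$ itself is one of these. Then $|G:H|\leq\sigma^6$. Let $\X_0$ be the set of fixed points of $H$, and $\X_1=\X\setminus\X_0$.

We first bound $\|\X_0\|$. The image of $H\cap G_i$ in a non-abelian factor $G_i/G_{i+1}$ is subnormal, so it is the product of some members of $\X$. The product of the orders of the members omitted in this way is at most $|G:H|$. The remaining members $S_1,\dots,S_j$ of $\X_0$ occur as factors in one chief series of $H$. They are still chief factors of $H/\bigcap_iC_H(S_i)$, which embeds in $\prod\Aut S_i$. Since outer automorphism groups of simple groups are soluble, this quotient contains $S_1\times\dots\times S_j$. By Lemma~\ref{l-semi} we obtain $\|\X_0\|\leq\sigma^7$.

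Now suppose that $\X_1\neq\varnothing$. In each $H$-orbit on $\X_1$ choose a system of $d\geq2$ blocks permuted primitively by $H$, where $d$ depends on the orbit. The kernel $H_1$ of this action has $o(H_1)\geq o(H)+d-1$. The minimality of $H$ gives $|H:H_1|>16^{d-1}\geq4^d$. In particular $d>16$, and $H/H_1$ contains $A_d$ by the theorem of Praeger and Saxl \cite{PS}, according to which all other primitive groups of degree $d$ have order less than $4^d$.

Let $K$ be the intersection of these kernels. The derived subgroup of $H/K$ is a subdirect product of the groups $A_d$. So it is a direct product of alternating groups, and on each block system one factor acts as $A_d$ while the others act trivially. The factors are normal in $H/K$ and their product has trivial centralizer, whence $|H:K|\leq\sigma^2$. Embed $A_4$ in each factor $A_d$ so that it acts naturally on $\lfloor d/4\rfloor$ disjoint $4$-sets, and let $B/K\cong A_4$ be the diagonal subgroup. As $d>6$, automorphisms of $A_d$ preserve cycle types, so the involutions of $B/K$ move more than half of the blocks in each system. Lemma~\ref{l-lift} now gives an element $z$ that moves more than half of the members of each $H$-orbit on $\X_1$ and satisfies
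\[
|G:C_G(z)|\leq|G:H|\,|H:K|\,|K:C_K(z)|\leq\sigma^8m^2.
\]
On the other hand, $|C_G(z)|\leq\prod_i|C_{G_i/G_{i+1}}(z)|$. If $z$ permutes $l\geq2$ copies of $S$ cyclically, then it has at most $|S|\leq|S|^{l/2}$ fixed points in their product. Hence $|G:C_G(z)|\geq\|\X_1\|^{1/4}$, and so $\|\X_1\|\leq\sigma^{32}m^8$. By \eqref{e-X} we conclude that $|G|\leq\sigma^{42}m^8$.
\end{proof}

\section{Locally soluble groups}\label{s-soluble}

The following lemma turns identities holding on cosets into information about a whole open subgroup. It will be applied to metabelian sections, to extensions of $G_0$ by pronilpotent groups, and to cyclic extensions of locally nilpotent groups.

\begin{lemma}\label{l-key}
Let $G$ be a metrizable locally soluble $w$-small group in which $[w(G),G]$ is locally nilpotent, and let $T$ be a coset of an open normal subgroup. Then there are an open normal subgroup $U$ and a finite subset $X\subseteq T$ with the following property.

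Let $H$ be a finitely generated subgroup containing $X$, let $\bar H$ be a finite quotient of $H/C_H(U)$, and let $\bar U$ and $\bar T$ be the images of $H\cap U$ and $H\cap T$. Then every minimal normal subgroup $V$ of $\bar H$ lying in $\bar U$ contains a non-trivial element centralized by $\bar U$ and by some element of $\bar T$.
\end{lemma}

\begin{proof}
For $x_1,x_2\in T$, the group $\langle x_1,x_2\rangle$ is nilpotent modulo its $w$-verbal subgroup by Lemma~\ref{l-words}(b). So the pair $(x_1,x_2)$ satisfies a finite system of equations which, for some $k$, expresses every simple commutator of weight $k$ in $x_1,x_2$ as a word in certain $w$-values $u_i(x_1,x_2)$ of the free group of rank~$2$. There are countably many such systems, and each defines a closed subset of $T\times T$. By the Baire category theorem and Lemma~\ref{l-box}(a), one system holds on a box. By Lemma~\ref{l-box}(b) there are $n$, an open normal subgroup $U$, and cosets $aU,bU,eU\subseteq T$ such that this system holds, and
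\begin{equation}\label{e-key}
[u_i(x_1,x_2),{}_ny]\in C_G(U)\quad\text{for all }i,
\end{equation}
whenever $x_1\in aU$, $x_2\in bU$, $y\in eU$. Put $X=\{a,b,e\}$.

Suppose that the conclusion fails for some $\bar H$ and $V$. As $\bar H$ is soluble, $V$ is elementary abelian. The nilpotent normal subgroup $[w(\bar H),\bar H]$ centralizes $V$. Therefore $\bar H/C_{\bar H}(V)$ is nilpotent by Lemma~\ref{l-words}(a), and so its order is coprime to $|V|$.

Fix $x_1\in\bar a\bar U$ and $x_2\in\bar b\bar U$. For $v_1,v_2\in V$ write $u_i(x_1v_1,x_2v_2)=g\delta$, where $g=u_i(x_1,x_2)$ and $\delta\in V$. Let $y\in\bar e\bar U$. The commutators $[g,{}_jy]$ with $j\geq1$ centralize $V$, so \eqref{e-key} gives
\[
1=[g\delta,{}_ny]=[g,{}_ny][\delta,{}_ny]=[\delta,{}_ny].
\]
By coprimality $[\delta,y]=1$. Thus $\delta$ is centralized by $\bar e$ and by $\bar U$, and so $\delta=1$ by our assumption. Using the system of equations, we obtain
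\begin{equation}\label{e-kappa}
\kappa(x_1v_1,x_2v_2)=\kappa(x_1,x_2)\qquad\text{for all }v_1,v_2\in V
\end{equation}
for every simple commutator $\kappa$ of weight $k$. Taking $x_jv_j=x_j^v$ with $v\in V$, we see that $\kappa(x_1,x_2)$ centralizes $V$.

Let $\alpha_j$ be the automorphism of $V$ induced by $x_j$, and put $L=\langle\alpha_1,\alpha_2\rangle$. The element $\kappa(x_1,x_2)^{-1}\kappa(x_1v_1,x_2v_2)$ is a product of conjugates of the $v_j^{\pm1}$ by words in $x_1,x_2$, so it can be computed in $V\rtimes L$. Hence $\kappa(\alpha_1v_1,\alpha_2v_2)=1$ in $V\rtimes L$, and all the subgroups $M=\langle\alpha_1v_1,\alpha_2v_2\rangle$ are nilpotent.

Put $W=[V,L]$, so that $C_W(L)=1$, and take $v_1,v_2\in W$. Then $W\cap Z(M)\leq C_W(L)=1$, whence $W\cap M=1$. So $M$ is a complement to $W$ in $WL$, and different pairs $(v_1,v_2)$ give different complements. But all complements are conjugate under $W$ by the Schur--Zassenhaus theorem. Thus $|W|^2\leq|W|$, that is, $W=1$. We have shown that every $x_1\in\bar a\bar U$ centralizes $V$. Then both $\bar a\in\bar T$ and $\bar U$ centralize $V$, a contradiction.
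\end{proof}

\begin{proposition}\label{p-sol}
Let $G$ be a metrizable $w$-small group.
\begin{itemize}
\item[\rm (a)] If $G$ is locally soluble and $[w(G),G]$ is locally nilpotent, then $G$ has an open normal locally nilpotent subgroup.
\item[\rm (b)] If $G$ has an open normal locally nilpotent subgroup, then $G/C_G(U)$ is locally nilpotent for some open normal subgroup $U$.
\end{itemize}
\end{proposition}

\begin{proof}
In the notation of Lemma~\ref{l-key}, if a subgroup of finite index in $H$ has nilpotent image in every $\bar H$, then it is nilpotent modulo $C_H(U)$. This follows from Robinson's theorem, since every subgroup of finite index in $H$ contains a normal one.

(a) Apply Lemma~\ref{l-key} with $T=G$. Using it in all quotients of $\bar H$, we see that $\bar U$ centralizes every chief factor of $\bar H$ within $\bar U$, and so $\bar U$ is nilpotent. Hence $H\cap U$ is nilpotent modulo its central subgroup $C_H(U)\cap U$. As $H$ can contain any given finite set, $U$ is locally nilpotent.

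(b) Let $F$ be the given subgroup. For $t$ in a transversal of $F$, apply Lemma~\ref{l-key} to the open subgroup $F\langle t\rangle$ and the coset $T=tF$, obtaining a subgroup $U_t$. The image of $H\cap F$ in $\bar H$ is nilpotent and normal, so it centralizes $V$. It generates $\bar H$ together with any element of $\bar T$. So $V$ is central, and it follows that $\bar U_t$ is hypercentral in $\bar H$. Thus $(H\cap U_t)\langle x\rangle$ is nilpotent modulo $C_H(U_t)$ for each $x\in H$. Consequently, for any $u\in U_t$ and $x\in F\langle t\rangle$ we have $[u,{}_nx]\in C_G(U_t)$ for some $n$.

Let $U$ be an open normal subgroup of $G$ contained in all the $U_t$, and take $U_1$ as in Lemma~\ref{l-basic}(a). In $G/C_G(U_1)$ the image of $U$ consists of right Engel elements, and the quotient by this image is nilpotent. Finitely generated subgroups of $G/C_G(U_1)$ are virtually nilpotent, so they satisfy the maximal condition, and by Baer's theorem they are nilpotent.
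\end{proof}

\section{Profinite groups}\label{s-profinite}

For pro-$p$ groups we use the Lie methods of \cite{WZ}, following their adaptation to sinks in \cite[\S\,3]{KS21}. An additional step is needed to handle an arbitrary word $w$.

Let $P$ be a topologically finitely generated pro-$p$ group with Zassenhaus filtration $(D_i)$. Then $[D_i,D_j]\leq D_{i+j}$ and $D_i^p\leq D_{pi}$, and $\bigoplus D_i/D_{i+1}$ is a restricted Lie algebra over $\F_p$. Let $L$ be its Lie subalgebra generated by $D_1/D_2$. We use the following facts.
\begin{itemize}
\item If a non-trivial word vanishes on a box, then $L$ satisfies a polynomial identity \cite[Theorem~1]{WZ}.
\item A Lie algebra with a polynomial identity is nilpotent if it has a finite generating set in which all commutators are ad-nilpotent (Zelmanov \cite{Z17}).
\item If $L$ is nilpotent, then $P$ is $p$-adic analytic (Lazard \cite{Laz}), and hence linear over $\Z_p$ \cite[Theorem~7.19]{DDMS}.
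\end{itemize}
Topologically finitely generated profinite groups are metrizable. So if such a group is $w$-small, then by Lemma~\ref{l-box}(b) it satisfies, on some box, an identity
\begin{equation}\label{e-coset}
[w(x_1,\dots,x_d),{}_ny,t]=1.
\end{equation}

\begin{lemma}\label{l-prop}
A topologically finitely generated $w$-small pro-$p$ group $P$ has an open nilpotent subgroup.
\end{lemma}

\begin{proof}
Let $a\in D_j$ have image $\bar a\in D_j/D_{j+1}$. We first show that $\bar a$ is ad-nilpotent.

By Lemma~\ref{l-words}(b), $w$ is not a law of $C_p\wr\Z=\langle\xi\rangle\wr\langle\eta\rangle$. Since $\langle\eta\rangle$ contains no non-trivial normal subgroup, some $w$-value lies outside $\langle\eta\rangle$. So there is a $w$-value $u(x,y)$ of the free group such that $u(\xi,\eta)=\eta^e\xi^f$ with $0\ne f\in\F_p[\eta^{\pm1}]$. Write $f=(\eta-1)^rf_1$ with $\lambda=f_1(1)\neq0$. Let $b\in D_{rj+1}$, and let $h\in D_i$ with $i>rj$. The factor $D_i/D_{i+rj+1}$ is elementary abelian and is centralized by $D_{rj+1}$. Therefore
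\begin{equation}\label{e-lead}
u(bh,a)\equiv u(b,a)\,h^{f(a)}\equiv u(b,a)\,[h,{}_ra]^\lambda\pmod{D_{i+rj+1}}.
\end{equation}

Apply Lemma~\ref{l-const} to $g=u(b,a)$ and $X=\overline{\langle a\rangle}$. The set $Y$ contains $a^s$ and $a^{s+t}$ for some positive integers $s,t$, so that $[u(b,a),{}_na^s,a^t]=1$. For fixed $n,s,t$ this equation defines a closed set of elements $b\in D_{rj+1}$. By the Baire category theorem there are $n,s,t,b$ and $i_0>rj$ such that
\begin{equation}\label{e-ad}
[u(bh,a),{}_na^s,a^t]=1\qquad\text{for all }h\in D_{i_0}.
\end{equation}
For $z\in P$, $v\in D_k$ and $x\in D_l$ we have $[zv,x]\equiv[z,x][v,x]$ modulo $D_{k+l+1}$. Furthermore, if $p^\nu$ is the $p$-part of $s$, then $a^s\in D_{jp^\nu}$, and its image in $D_{jp^\nu}/D_{jp^\nu+1}$ acts as a non-zero multiple of $(\ad\bar a)^{p^\nu}$; similarly for $a^t$. Starting from \eqref{e-lead}, we obtain a number $N$, independent of $i\geq i_0$ and $h\in D_i$, such that
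\[
[u(bh,a),{}_na^s,a^t]=[u(b,a),{}_na^s,a^t]\,h_*,
\]
where $h_*\in D_{i+Nj}$ and the image of $h_*$ modulo $D_{i+Nj+1}$ is a non-zero multiple of $\bar h(\ad\bar a)^N$. By \eqref{e-ad} we have $h_*=1$. So $(\ad\bar a)^N$ annihilates all components of degree at least $i_0$, and $(\ad\bar a)^{N+i_0}=0$.

In view of \eqref{e-coset} and the facts listed above, $P$ is linear. Let $P_1$ be a subgroup of finite index, hence open, with connected Zariski closure. It too satisfies an identity \eqref{e-coset} on a box. Every box is Zariski dense in the corresponding power of $P_1$, so the identity is a law of $P_1$. By Lemma~\ref{l-words}, a dense finitely generated subgroup of $P_1$ is nilpotent, and therefore so is $P_1$.
\end{proof}

\begin{lemma}\label{l-pronil}
If $G$ is a $w$-small pronilpotent group, then $G$ is locally soluble and $w(G)$ is locally nilpotent.
\end{lemma}

\begin{proof}
We may assume that $G$ is topologically finitely generated. Let \eqref{e-coset} hold on a product of cosets of $U$. Write $G=G_1\times G_2$, where $G_1$ is the product of finitely many Sylow subgroups and $G_2\leq U$. Projecting onto $G_2$, we see that \eqref{e-coset} is a law of $G_2$, so $G_2$ is nilpotent by Lemma~\ref{l-words}. By Lemma~\ref{l-prop}, $G$ then has an open normal nilpotent subgroup $N$. In particular, $G$ is soluble.

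Let $g$ be a $w$-value and $V=N/\overline{N'}$. Some subgroup $[V,{}_ng]$ is finite by Lemma~\ref{l-basic}(b), and $g$ acts nilpotently on it because $G$ is pronilpotent. So $N\langle g\rangle/\overline{N'}$ is nilpotent. Hall's theorem, applied to the finite quotients, shows that $N\langle g\rangle$ is nilpotent. This subgroup is subnormal, since $G/N$ is nilpotent. Hence $g$ lies in the Hirsch--Plotkin radical of $G$.
\end{proof}

\begin{proposition}\label{p-prof}
If $G$ is a metrizable $w$-small profinite group, then $F(G)$ is open.
\end{proposition}

\begin{proof}
Write $F=F(G)$ and $F_2=F_2(G)$. Let $B/F$ be a closed abelian subgroup of $F_2/F$. By Proposition~\ref{p-sol}(a), the metabelian group $B/\overline{F'}$ has an open normal locally nilpotent subgroup $B_1/\overline{F'}$. In every finite quotient of $G$ the image of $B_1F$ is nilpotent, by Fitting's and Hall's theorems. It is also subnormal, since $F\leq B_1F\leq F_2$. Hence $B_1\leq F$, and $B/F$ is finite. Every infinite compact group has an infinite abelian subgroup (Zelmanov \cite{Z92}), so $F_2/F$ is finite.

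Passing to an open normal subgroup of $G/F$ that meets $F_2/F$ trivially, we may assume that $F(G)=1$. We must then show that $G$ is finite.

The finite minimal normal subgroups of $G$ have trivial centre. Suppose that there are infinitely many of them, say $M_1,M_2,\dots$. The closure of their product maps onto the Cartesian product $\prod M_i$, which is therefore $w$-small. Choose a non-trivial $w$-value $g_i$ of $M_i$. By Baer's theorem there is $y_i\in M_i$ such that $[g_i,{}_ny_i]\ne1$ for all $n$. For the $w$-value $g=(g_i)$, all maps $y\mapsto[g,{}_ny]$ are injective on the Cantor set $\prod\{1,y_i\}$. This contradicts Lemma~\ref{l-const}.

So there is an open normal subgroup $K$ containing no finite minimal normal subgroup of $G$. Then $F(K)=1$, and $K$ has no non-trivial finite normal subgroups. If $U$ is open and normal in $K$, then $Z(U)=1$, so $C_K(U)$ is finite and hence trivial. By Lemma~\ref{l-basic}(a) the group $K$ is pronilpotent. Thus $K=1$.
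\end{proof}

\section{Compact groups}\label{s-compact}

\begin{proposition}\label{p-comp}
Every $w$-small group $G$ has an open normal subgroup $U$ such that $G/C_G(U)$ is locally nilpotent.
\end{proposition}

\begin{proof}
First let $G$ be metrizable. By Proposition~\ref{p-prof} the subgroup $G_1$ defined by $G_1/G_0=F(G/G_0)$ is open. By Lemmas~\ref{l-basic}(c) and~\ref{l-pronil}, $G_1$ is locally soluble, and $w(G_1)$ is locally nilpotent, since it centralizes $G_0$ and is locally nilpotent modulo $G_0$. By Proposition~\ref{p-sol}(a) the group $G_1$, and hence $G$, has an open normal locally nilpotent subgroup. Now apply Proposition~\ref{p-sol}(b).

Suppose that $G$ is an arbitrary counterexample. For each open normal subgroup $U$ there are a finitely generated subgroup $H_U$ and non-trivial elements $e_{U,k}\in[\g_k(H_U),U]$ for all $k\geq1$. By the Peter--Weyl theorem, any countable set of non-trivial elements is disjoint from some closed normal subgroup with metrizable quotient. So we can construct closed normal subgroups $G=N_0\geq N_1\geq\cdots$ with metrizable quotients such that $N_{i+1}$ contains none of the countably many elements $e_{U,k}$ with $U\geq N_i$. Put $N=\bigcap N_i$. By compactness, each open normal subgroup $U\geq N$ contains some $N_i$, and so $[\g_k(H_U),U]\not\leq N$ for all $k$. Thus $G/N$ is a metrizable counterexample, a contradiction.
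\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-structure}]
Clearly (b) implies (a).

Assume (a). Take $U$ as in Proposition~\ref{p-comp}, and put $C=C_G(U)$. The subgroup $C\cap U$ is central of finite index in $C$, so $C'$ is finite by Schur's theorem. We shall find $A$ between $C'$ and $C$; then $C_G(A)\geq U$ is automatically open. For the other properties of $A$ we may pass to $G/C'$. So let $C$ be an additively written compact abelian group, on which $G$ acts through a finite group $\Gamma$, with $G/C$ locally nilpotent.

The set $J=\{r\in\Z\Gamma\mid Cr\text{ is finite}\}$ is a two-sided ideal of $\Z\Gamma$. Let $\Gamma_1$ be the group of automorphisms induced by $\Gamma$ on the right module $\Lambda=\Z\Gamma/J$. The group $E=\Lambda\rtimes\Gamma_1$ satisfies the maximal condition.

Let $g$ be a $w$-value of $G$, and $y\in G$. Expanding the commutator, we obtain elements $r_n\in\Z\Gamma$ such that
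\[
[g,{}_n\,yv]=[g,{}_ny]\cdot(vr_n)\qquad\text{for all }v\in C,
\]
and the same formula holds in $E$ for $v\in\Lambda$ and the images of $g,y$ in $\Gamma_1$. Apply Lemma~\ref{l-const} with $X=yC$. For some $n$ the endomorphism $r_n$ of $C$ has open kernel, and $[g,{}_ny]$ centralizes an open subgroup of $C$. This means that $r_n\in J$ and that $[g,{}_ny]$ has trivial image in $\Gamma_1$. Hence $[g,{}_n\,yv]=1$ in $E$ for all $v\in\Lambda$, and so the image of $g$ is right Engel in $E$.

By Baer's theorem the image of $w(G)$ lies in $Z_l(E)$ for some $l\geq1$, and so it centralizes $\g_{l+1}(E)$. If $I$ is the augmentation ideal of $\Z\Gamma$, then $\Lambda I^l\leq\g_{l+1}(E)$. Therefore $I^l(g-1)\subseteq J$ for all $g\in w(G)$. Put
\[
A=CI^l=[C,{}_lG].
\]
Since $I^l$ is finitely generated as an additive group and $\Gamma$ is finite, $A$ is closed and $[A,w(G)]$ is finite. Also $G/A$ is locally nilpotent, because $C/A\leq Z_l(G/A)$. This proves (c).

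Suppose in addition that all $w$-values have finite sinks. We show that $C(x-1)$ has finite exponent for every $x\in G$; then so has $A$. Otherwise some compact group $C(x-1)$ contains an element of infinite order, by the Baire category theorem. So $x$ acts non-trivially on $C\otimes\Q$, and after replacing $x$ by a power we may assume that it acts there with prime order $p$. Some element $v\in C(x-1)$ of infinite order is then annihilated by $1+x+\dots+x^{p-1}$. It generates an $\langle x\rangle$-module $M\cong\Z[\omega]$, where $x$ acts as a primitive $p$th root of unity $\omega$. The section $M\langle x\rangle/\langle x^p\rangle\cong M\rtimes\langle\omega\rangle$ is not nilpotent, so it has a non-trivial $w$-value $g$ by Lemma~\ref{l-words}(b). If $g\in M$, then $[g,{}_nx]=g(\omega-1)^n$. Otherwise $g$ acts as $\omega^j\neq1$, and $[g,{}_n\,gv]=-v(\omega^j-1)^n$ by \eqref{e-gv}. The numbers $\omega-1$ and $\omega^j-1$ have norm $\pm p$, so in either case these commutators are pairwise distinct. This contradicts the finiteness of a sink of $g$.

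Finally, assume (c). The group $A$ is central-by-finite, so $N=A'[A,w(G)]$ is a finite normal subgroup of $G$. Inverse images of sinks in $G/N$ are sinks in $G$, so we may assume that $N=1$. Then $A$ is abelian, and $K=C_G(A)$ contains $w(G)$ and has finite index $t$, say. We claim that
\begin{equation}\label{e-conv}
[g,{}_n\,xh]=[g,{}_nx]\quad\text{for all large }n,\qquad\text{whenever }g,h\in K,\ x\in G.
\end{equation}
Let $H=\langle g,h,x\rangle$, $K_0=K\cap H$ and $K_{i+1}=[K_i,H]$. Put $M_0=1$ and
\[
M_n=\prod_{i+j=n-1}[K_i,K_j]\qquad(n\geq1).
\]
These subgroups are normal in $H$, and $[M_n,H]\leq M_{n+1}$ by the three subgroup lemma. We show by induction that $[g,{}_n\,xh]\equiv[g,{}_nx]$ modulo $M_n$. Indeed, let $z=[g,{}_nx]\in K_n$. Modulo $M_{n+1}$ the subgroup $M_n$ is central and $h$ centralizes $K_n$, so that
\[
[g,{}_{n+1}\,xh]\equiv[z,xh]=[z,h][z,x]^h\equiv[z,x].
\]
Since $G/A$ is locally nilpotent, $K_l\leq A$ for some $l$. Then $[K_l,K_0]=1$, and $M_n=1$ for $n\geq2l$. This proves \eqref{e-conv}.

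Let $x_1,\dots,x_t$ be a transversal of $K$, and let $g$ be a $w$-value. By \eqref{e-conv} the countable set of all $[g,{}_nx_i]$ is a right Engel sink of $g$, which gives (b). For each $i$ the sequence $[g,{}_nx_i]$ eventually enters $A$, and then stays in the normal closure of a single element of $A$. If $A$ has finite exponent $e$, this normal closure has order at most $e^t$. So every $w$-value has a sink with at most $te^t$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-words}]
Here $w$ is an arbitrary word. If (a) holds and $G$ is as in (c), take $A$ from Theorem~\ref{t-structure}. The open normal subgroup $C_G(A)$ is central-by-(locally nilpotent), hence locally nilpotent. So (a) implies (c), and plainly (c) implies (b). If (a) fails, let $S$ be a finite non-nilpotent group satisfying $w=1$. In the profinite group $S^{\N}$ all $w$-values are trivial, but every open subgroup contains a copy of $S$. So (b) fails.
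\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-bound}]
By Theorem~\ref{t-words}, $G$ has an open normal locally nilpotent subgroup $U$. Let $M_1,\dots,M_r$ be the normal subgroups containing $U$ that are not locally nilpotent. Choose a finitely generated subgroup $H$ such that $HU=G$ and none of the $H\cap M_i$ is nilpotent. These groups are finitely generated and virtually nilpotent. So, by Robinson's theorem, $H$ has a normal subgroup $N\leq H\cap U$ of finite index such that none of the $(H\cap M_i)/N$ is nilpotent. The inverse image of $F(H/N)$ contains $H\cap U$, and therefore equals $H\cap M$ for some normal subgroup $M\geq U$ of $G$. This subgroup $M$ is not among the $M_i$, so it is locally nilpotent. By Theorem~\ref{t-finite} applied to $H/N$, we have $|G:M|\leq m^c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} R.~G.~Burns and Yu.~Medvedev, Group laws implying virtual nilpotence, \emph{J. Aust. Math. Soc.} \textbf{74} (2003), 295--312.

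\bibitem{DKS} E.~Detomi, B.~Klopsch and P.~Shumyatsky, Strong conciseness in profinite groups, \emph{J. London Math. Soc. (2)} \textbf{102} (2020), 977--993.

\bibitem{Dix} J.~D.~Dixon, The Fitting subgroup of a linear solvable group, \emph{J. Austral. Math. Soc.} \textbf{7} (1967), 417--424.

\bibitem{DDMS} J.~D.~Dixon, M.~P.~F.~du~Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem{Dol} S.~Dolfi, Large orbits in coprime actions of solvable groups, \emph{Trans. Amer. Math. Soc.} \textbf{360} (2008), 135--152.

\bibitem{HM} K.~H.~Hofmann and S.~A.~Morris, \emph{The structure of compact groups}, 2nd ed., de Gruyter, Berlin, 2006.

\bibitem{Hup} B.~Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{KS19} E.~I.~Khukhro and P.~Shumyatsky, Compact groups all elements of which are almost right Engel, \emph{Q. J. Math.} \textbf{70} (2019), 879--893.

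\bibitem{KS21} E.~I.~Khukhro and P.~Shumyatsky, Compact groups in which all elements have countable right Engel sinks, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{151} (2021), 1790--1814.

\bibitem{KS24} E.~I.~Khukhro and P.~Shumyatsky, Compact groups in which commutators have finite right Engel sinks, arXiv:2410.05840 (2024).

\bibitem{KS26} E.~I.~Khukhro and P.~Shumyatsky, On finite groups containing an element whose Engel sink is small, arXiv:2605.08607 (2026).

\bibitem{Laz} M.~Lazard, Groupes analytiques $p$-adiques, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{26} (1965), 389--603.

\bibitem{Med} Yu.~Medvedev, On compact Engel groups, \emph{Israel J. Math.} \textbf{135} (2003), 147--156.

\bibitem{Pal} P.~P.~P\'alfy, A polynomial bound for the orders of primitive solvable groups, \emph{J. Algebra} \textbf{77} (1982), 127--137.

\bibitem{PS} C.~E.~Praeger and J.~Saxl, On the orders of primitive permutation groups, \emph{Bull. London Math. Soc.} \textbf{12} (1980), 303--307.

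\bibitem{Rob} D.~J.~S.~Robinson, \emph{A course in the theory of groups}, 2nd ed., Springer, New York, 1996.

\bibitem{Tits} J.~Tits, Free subgroups in linear groups, \emph{J. Algebra} \textbf{20} (1972), 250--270.

\bibitem{Vdo} E.~P.~Vdovin, Regular orbits of solvable linear $p'$-groups, \emph{Sib. \`Elektron. Mat. Izv.} \textbf{4} (2007), 345--360.

\bibitem{WZ} J.~S.~Wilson and E.~I.~Zelmanov, Identities for Lie algebras of pro-$p$ groups, \emph{J. Pure Appl. Algebra} \textbf{81} (1992), 103--109.

\bibitem{Wolf} T.~R.~Wolf, Solvable and nilpotent subgroups of $GL(n,q^m)$, \emph{Canad. J. Math.} \textbf{34} (1982), 1097--1111.

\bibitem{Z92} E.~I.~Zelmanov, On periodic compact groups, \emph{Israel J. Math.} \textbf{77} (1992), 83--95.

\bibitem{Z17} E.~Zelmanov, Lie algebras and torsion groups with identity, \emph{J. Comb. Algebra} \textbf{1} (2017), 289--340.

\end{thebibliography}

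\end{document}
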